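\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Lie}{\mathcal{L}}

\title{A Polynomial Bound for the Lie Nilpotency Class\\ of Associative Engel Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kemer proved in 1980 that an associative algebra of characteristic zero satisfying the $n$-Engel identity is Lie nilpotent. This paper answers the quantitative question that his theorem leaves behind:
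\begin{quote}
Is the class bounded by a polynomial in $n$?
\end{quote}
For Engel Lie algebras the answer is known to be no. We show that for associative algebras it is yes: the class is less than $18n^4$. For an algebra with $d$ generators it is less than $dn^2$, and for each fixed $d\ge2$ this is the correct order of growth. With no restriction on the generators the correct exponent lies between $2$ and $4$, and we do not determine it.

The proof runs as follows. Applying the Nagata--Higman theorem to a left ideal gives an identity which lets us sort the letters of a word. Long commutators in generic odd elements span a representation of a general linear group. We take an irreducible summand, restrict it to $\GL_1$ and to $\GL_2$, and sort the one or two letters that these subgroups move. This confines its Young diagram to a region of area $O(n^4)$.
\end{abstract}

\section{Introduction}

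\subsection{Summary}
Our goal is to find out how quickly the Engel identity forces commutators to vanish. We work over a field $K$ of characteristic zero. Algebras are associative, and have a unit unless we say otherwise. Write $[a,b]=ab-ba$ and $[a_1,\dots,a_m]=[[a_1,\dots,a_{m-1}],a_m]$. An algebra is \emph{$n$-Engel} if it satisfies
\begin{equation}\label{eq:engel}
[y,\underbrace{x,\dots,x}_{n}]=\sum_{j=0}^n(-1)^j\binom nj x^jyx^{n-j}=0,
\end{equation}
and it has \emph{Lie class} at most $c$ if it satisfies $[x_1,\dots,x_{c+1}]=0$. Adjoining a unit affects neither condition, so the bounds in Theorem \ref{thm:main} apply to algebras without a unit as well.

Let $c(n)$ be the largest Lie class of an $n$-Engel algebra, and let $c(n,d)$ be the largest Lie class of one with $d$ generators. Kemer's theorem \cite{Kemer} says that $c(n)$ is finite. We'll prove the following, without using his result.

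\begin{thm}\label{thm:main}
For all $n\ge2$ and $d\ge2$,
\[
c(n)<18n^4\qquad\text{and}\qquad \binom{\lfloor n/2\rfloor}{2}<c(n,d)\le d(n^2-1).
\]
\end{thm}

We know of no earlier polynomial upper bound for either function. Earlier work is discussed in \S\ref{sec:previous}.

There are two questions to deal with.
\begin{enumerate}
\item How often can a single element appear in a nonzero commutator?
\item How do we get from there to a bound which is independent of the number of generators?
\end{enumerate}

The first has a short answer, given in \S\ref{sec:sortable}. Put $N=n^2$. Every $n$-Engel algebra satisfies a multilinear identity
\[
x_1x_2\cdots x_Ny=\text{a combination of words which don't end in $y$},
\]
and it follows that no element can appear $N$ times. This already gives the upper bound for $c(n,d)$.

The second takes more work, because the Grassmann algebra is $2$-Engel and has arbitrarily long nonzero products of commutators. In \S\ref{sec:rep} we build a representation of $\GL_m$ out of commutators of length $m$ in odd elements. In \S\ref{sec:diagrams} we prove three restrictions on the Young diagram $\lambda$ of any of its irreducible summands:
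\[
\lambda_N=0,\qquad \lambda_2\le 9N-7,\qquad \lambda_1\le(\lambda_2+\lambda_3+\cdots)+2N-1.
\]
Such a diagram has fewer than $18N^2$ boxes, and it has exactly $m$.

\subsection{Nil algebras}
The analogous problem for the identity $x^n=0$ is classical. By the theorem of Dubnov--Ivanov, Nagata and Higman, an algebra without unit satisfying it is nilpotent; see \cite{DF} for an account. We need two quantitative versions. Apart from textbook material, they are the only results quoted in the proof of Theorem \ref{thm:main}.

\begin{thm}[Razmyslov \cite{Razmyslov}]\label{thm:razmyslov}
In an algebra without unit over $K$ satisfying $x^n=0$, every product of $n^2$ elements is zero.
\end{thm}

\begin{thm}[Kuzmin \cite{Kuzmin}]\label{thm:kuzmin}
Let $k\ge2$. In the relatively free algebra without unit on generators $x,y$ in which all $k$-th powers vanish, the word $yxyx^2\cdots yx^{k-1}$ is nonzero.
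\end{thm}

Goel \cite{Goel} has recently replaced $n^2$ by $n^2-2$ in Theorem \ref{thm:razmyslov}, for $n\ge3$. Any such bound can serve as our $N$.

\subsection{Engel Lie algebras}
Zelmanov \cite{Zelmanov} proved that every $n$-Engel Lie algebra of characteristic zero is nilpotent, which includes Kemer's theorem. One cannot reach Theorem \ref{thm:main} by making his theorem effective: Adian and Repin \cite{AR} showed that the class of $n$-Engel Lie algebras grows at least exponentially with $n$. So the associative product has to be used in an essential way. For us it enters through left ideals.

\section{The `sortable' algebras}\label{sec:sortable}

\subsection{Sorting identities}

\begin{defn}
A \emph{sorting identity of order $N$} is an identity
\[
x_1x_2\cdots x_Ny=\sum_w c_w\,w\qquad(c_w\in K),
\]
where $w$ runs over the words which contain each of $x_1,\dots,x_N,y$ exactly once and do not end in $y$.
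\end{defn}

\begin{prop}\label{prop:engel-sorts}
Every $n$-Engel algebra satisfies a sorting identity of order $n^2$.
\end{prop}

\begin{proof}
Put $N=n^2$. Let $R$ be the relatively free $n$-Engel algebra on $x_1,\dots,x_N,y$, and consider the left ideal $L=Rx_1+\dots+Rx_N$. Every term of \eqref{eq:engel} other than $\pm x^ny$ ends in $x$. Hence $a^nR\subseteq Ra\subseteq L$ for every $a\in L$.

Now let $L$ act on $R/L$ by left multiplication. We've just seen that its image in $\operatorname{End}_K(R/L)$ satisfies $x^n=0$. By Theorem \ref{thm:razmyslov}, $L^NR\subseteq L$, and in particular $x_1\cdots x_Ny\in L$. Since $K$ is infinite, $R$ is graded by the degree in each generator. Taking multilinear components gives the identity.
\end{proof}

This is the last time that the upper bounds make use of \eqref{eq:engel}. From now on $N\ge2$ is an arbitrary integer.

\subsection{Adding signs}
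Let $\Lambda$ be a Grassmann algebra, on any set of generators. For an algebra $R$, we grade the ordinary tensor product $R\otimes\Lambda$ by the parity of the second factor. An element is \emph{homogeneous} if it is even or odd.

\begin{defn}
An \emph{$N$-sortable superalgebra} is a graded subalgebra of some $R\otimes\Lambda$, where $R$ satisfies a sorting identity of order $N$.
\end{defn}

Taking $\Lambda=K$ shows that $R$ itself is an example, with every element even. If $A\subseteq R\otimes\Lambda$ is $N$-sortable and $t$ is a central even indeterminate, then so is $A[t]\subseteq R[t]\otimes\Lambda$, since $R[t]$ satisfies every multilinear identity of $R$.

\begin{lem}\label{lem:sort}
If $a_1,\dots,a_N,b$ are homogeneous elements of an $N$-sortable superalgebra $A$, then
\[
a_1\cdots a_Nb\in Aa_1+\dots+Aa_N.
\]
\end{lem}

\begin{proof}
Reordering a product of homogeneous elements of $\Lambda$ changes it by a sign, which depends only on the permutation and the parities. So for pure tensors of given parities, the sorting identity of $R$ gives
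\[
a_1\cdots a_Nb=\sum_w\pm\, c_w\,w(a_1,\dots,a_N,b),
\]
with signs depending only on $w$ and those parities. Both sides are multilinear, so the equation holds for all elements of these parities. Each term on the right ends in some $a_i$.
\end{proof}

\subsection{Translations}
Call a noncommutative polynomial $g(z,y_1,\dots,y_l)$ \emph{translation invariant in $z$} if it is unchanged by $z\mapsto z+t$, for a central indeterminate $t$. Any product of commutators of length at least two is translation invariant in each of its variables. The next lemma is our main tool.

\begin{lem}\label{lem:translate}
Suppose that $g(z,y_1,\dots,y_l)$ is translation invariant in $z$, and that $z$ occurs at least $N$ times in each of its monomials. If $A$ is an $N$-sortable superalgebra, then
\[
g(x,b_1,\dots,b_l)=0
\]
for all even $x\in A$ and all homogeneous $b_1,\dots,b_l\in A$.
\end{lem}

\begin{proof}
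We work in $A[t]$, where $g(x,b_1,\dots,b_l)=g(x+t,b_1,\dots,b_l)$. Take a monomial on the right, and cut it after each of its first $N$ factors $x+t$. This writes it as $a_1\cdots a_Nb$, with all factors homogeneous and each $a_i\in A[t](x+t)$. By Lemma \ref{lem:sort},
\[
g(x,b_1,\dots,b_l)=h\cdot(x+t)\qquad\text{for some }h\in A[t].
\]
If $h\ne0$, the right side has positive degree in $t$, because $x+t$ is monic. The left side doesn't involve $t$, so $h=0$.
\end{proof}

\subsection{Finitely many generators}
Let $F=K\langle z_1,\dots,z_d\rangle$. The algebra $\Gamma\subseteq F$ of \emph{proper polynomials} is the subalgebra with unit generated by the commutators $[z_{i_1},\dots,z_{i_l}]$ with $l\ge2$. It is graded by the degree in each $z_i$, and its elements are translation invariant in each $z_i$. It is preserved by any derivation of $F$ which preserves the span of the $z_i$. Write $\Gamma_{\ge m}$ for its part of total degree at least $m$. The following standard facts are proved in Appendix \ref{app:proper}.

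\begin{lem}\label{lem:proper}\leavevmode
\begin{enumerate}
\item[(a)] For $m\ge2$ and $p_1,\dots,p_m\in F$, we have $[p_1,\dots,p_m]\in\Gamma_{\ge m}F$.
\item[(b)] If $\Sigma\subseteq F$ is a subspace, graded by total degree, which maps onto the commutative polynomial ring $K[z_1,\dots,z_d]$, then $F=\Gamma\Sigma$.
\end{enumerate}
\end{lem}

Here and below, a product of subspaces means the span of the products of their elements.

\begin{thm}\label{thm:fg}
An algebra with $d$ generators which satisfies a sorting identity of order $N$ has Lie class at most $d(N-1)$.
\end{thm}

\begin{proof}
Write the algebra as a quotient of $F$, and put $m=d(N-1)+1$. A multihomogeneous element of $\Gamma_{\ge m}$ has degree at least $N$ in some $z_i$, so it maps to zero by Lemma \ref{lem:translate}. Now apply Lemma \ref{lem:proper}(a).
\end{proof}

\section{A little representation theory}\label{sec:rep}

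\subsection{Tensor powers}\label{sec:tensor}
We recall the facts we need; see \cite[Lectures 4, 6 and 15]{FH}. They hold over $\mathbb Q$, and so over $K$. Let $W=K^m$. The $\GL(W)$-module $W^{\otimes m}$ is a direct sum of irreducible modules $V_\lambda$, indexed by partitions $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ of $m$. The module $V_\lambda$ has highest weight $\lambda$.

By Schur--Weyl duality, the $V_\lambda$-isotypic component is $V_\lambda\otimes S^\lambda$, where the symmetric group permutes the tensor positions and acts irreducibly on the Specht module $S^\lambda$. This Specht module is generated by a vector which is alternating in the entries of the first column of a tableau. Thus, if $\lambda$ has at least $N$ rows, the $V_\lambda$-isotypic component is spanned by tensors each of which is alternating in some set of $N$ positions.

\subsection{Generic odd elements}\label{sec:generic}
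Fix an algebra satisfying a sorting identity of order $N$, and suppose that $[x_1,\dots,x_m]$ is \emph{not} one of its identities, where $m\ge2$. Our task is to bound $m$.

Let $R$ be the quotient of the free algebra on $x_{a,i}$, for $1\le a,i\le m$, by the identities of the given algebra. Let $\Lambda$ be the Grassmann algebra on $\varepsilon_1,\dots,\varepsilon_m$. Define odd elements
\[
\theta_a=\sum_{i=1}^m x_{a,i}\otimes\varepsilon_i\in R\otimes\Lambda\qquad(1\le a\le m),
\]
and let $S$ be the subalgebra they generate. It is an $N$-sortable superalgebra.

The group $\GL(W)$ acts on $R$ by linear substitutions in the index $a$. Sending the basis of $W$ to the $\theta_a$ gives an equivariant map from the tensor algebra $T(W)$ onto $S$. Its kernel is a $\GL(W)$-submodule. Consequently $S$ is graded by the degree in each $\theta_a$, and $\mathfrak{gl}(W)$ acts on $S$ by derivations.

For homogeneous $a,b$ of parities $|a|,|b|$, put $[a,b]_s=ab-(-1)^{|a||b|}ba$. Longer supercommutators are left-normed, as before. For $r_i\in R$ and homogeneous $\xi_i\in\Lambda$, induction on the length gives
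\begin{equation}\label{eq:super}
[r_1\otimes\xi_1,\dots,r_m\otimes\xi_m]_s=[r_1,\dots,r_m]\otimes\xi_1\cdots\xi_m.
\end{equation}
Let $\Lie\subseteq S$ be the span of all $[\theta_{a_1},\dots,\theta_{a_m}]_s$. It is the image of an equivariant map $\Phi:W^{\otimes m}\to S$.

\begin{lem}\label{lem:nonzero}
The module $\Lie$ is nonzero.
\end{lem}

\begin{proof}
Apply the endomorphism of $R$ which fixes each $x_{a,a}$ and kills the other generators. By \eqref{eq:super}, it takes $[\theta_1,\dots,\theta_m]_s$ to $[x_{1,1},\dots,x_{m,m}]\otimes\varepsilon_1\cdots\varepsilon_m$, which is nonzero by the choice of $m$.
\end{proof}

\begin{defn}
A partition $\lambda$ of $m$ \emph{survives} if $V_\lambda$ is a summand of $\Lie$.
\end{defn}

By Lemma \ref{lem:nonzero}, at least one partition survives.

\section{Describing the surviving diagrams}\label{sec:diagrams}

We keep the notation of \S\ref{sec:generic}. The next three subsections state three restrictions on a surviving partition. We then draw conclusions from them, and leave their proofs to \S\ref{sec:proofs}.

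\subsection{The number of rows}

\begin{thm}\label{thm:rows}
A surviving partition has at most $N-1$ rows.
\end{thm}

Since a highest weight vector of such a weight involves only $\theta_1,\dots,\theta_{N-1}$, we have in effect a finitely generated superalgebra. Theorem \ref{thm:fg} doesn't apply to it, because the generators are odd.

\subsection{The second row}

\begin{thm}\label{thm:second}
If $\lambda$ survives, then $\lambda_2\le9N-7$.
\end{thm}

This is the hardest of the three. It comes from restricting to the subgroup $\GL_2$ which acts on $\theta_1$ and $\theta_2$.

\subsection{The first row}

\begin{thm}\label{thm:first}
If $\lambda$ survives, and $k=m-\lambda_1$, then $\lambda_1\le k+2N-1$.
\end{thm}

Here we only look at the weights of the subgroup $\GL_1$ which scales $\theta_1$.

\subsection{Counting boxes}

\begin{thm}\label{thm:class}
An algebra satisfying a sorting identity of order $N\ge2$ has Lie class at most $18N^2-48N+27$.
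\end{thm}

\begin{proof}
Suppose that commutators of length $m\ge2$ do not all vanish, and choose a surviving partition $\lambda$. Theorems \ref{thm:rows} and \ref{thm:second} give $k=m-\lambda_1\le(N-2)(9N-7)$. By Theorem \ref{thm:first},
\[
m\le 2k+2N-1\le 18N^2-48N+27.\qedhere
\]
\end{proof}

Together with Proposition \ref{prop:engel-sorts}, Theorems \ref{thm:class} and \ref{thm:fg} give the two upper bounds in Theorem \ref{thm:main}. The lower bound is in \S\ref{sec:examples}.

\begin{rem}
Conversely, an algebra of Lie class at most $N$ satisfies a sorting identity of order $N$, since exactly one word in the expansion of $[y,x_N,\dots,x_1]$ ends in $y$.
\end{rem}

\begin{cor}
Let $A$ be an $n$-Engel algebra, with $n\ge2$. Its group of units is nilpotent of class less than $18n^4$. The ideal $M_3$ generated by all $[a,b,c]$ satisfies $M_3^{\,9n^4}=0$.
\end{cor}

\begin{proof}
Gupta and Levin \cite{GL} proved that the units of a ring of Lie class at most $c$ form a nilpotent group of class at most $c$. For the second claim, let $M_j$ be the ideal generated by the commutators of length $j$. Bapat and Jordan \cite{BJ} proved that $M_iM_j\subseteq M_{i+j-1}$ in characteristic zero whenever $i$ or $j$ is odd. Hence $M_3^{\,l}\subseteq M_{2l+1}$, which is zero for $l=9n^4$.
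\end{proof}

The Engel identity can also be replaced by any other identity that is capable of forcing Lie nilpotency. The algebra $UT_2$ of upper triangular $2\times2$ matrices is not Lie nilpotent, so such an identity must fail there. The qualitative converse goes back to Mal'tsev's list of minimal non-Engel varieties (see \cite{Finogenova}) and to \cite{Kemer}.

\begin{cor}
If an algebra $A$ with unit satisfies an identity of degree $n\ge2$ which fails in $UT_2$, then its Lie class is less than $18n^4$.
\end{cor}

\begin{proof}
We show that $A$ is $n$-Engel. We may assume that $A\neq0$, and that the identity $g$ is multilinear of degree at most $n$. Substituting $1$ for every variable shows that the coefficients of $g$ sum to zero, so $g$ vanishes on diagonal matrices. It is therefore nonzero on some tuple of matrix units $E_{11},E_{22},E_{12}$, in which $E_{12}$ occurs exactly once.

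Replace these matrix units by $x$, $1-x$ and $y$ respectively. We get an identity $\sum c_{ij}x^iyx^j=0$ of $A$, for which $P=\sum c_{ij}u^iv^j\in K[u,v]$ is nonzero and has degree less than $n$. Consider all the polynomials in $K[u,v]$ which give identities of $A$ in this way. Scaling $x$ shows that this space is graded, and translating $x$ shows that it is closed under $\partial=\partial_u+\partial_v$. Start with a nonzero homogeneous component of $P$, and apply $\partial$ for as long as the result is nonzero. We end with a homogeneous polynomial killed by $\partial$, that is, a nonzero multiple of $(u-v)^e$ with $e<n$. This is the $e$-Engel identity.
\end{proof}

\subsection{A conjecture}
We have not been able to close the gap between $n^2$ and $n^4$.

\begin{conj}
There is a constant $C$ such that $c(n)\le Cn^2$ for all $n$.
\end{conj}

There are two pieces of evidence. By Theorem \ref{thm:main}, the conjecture holds for each fixed number of generators. Also, by Theorems \ref{thm:second} and \ref{thm:first}, a surviving diagram with $r$ rows has fewer than $18rN$ boxes. So the conjecture could only fail through diagrams with an unbounded number of rows.

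\subsection{Examples}\label{sec:examples}

\subsubsection*{The Grassmann algebra}
The Grassmann algebra on infinitely many generators has Lie class $2$, so we can take $N=2$. In it, the product $[x_1,x_2][x_3,x_4]\cdots[x_{2l-1},x_{2l}]$ takes nonzero values for every $l$. So no argument that makes all proper polynomials of large degree vanish, as in Theorem \ref{thm:fg}, can bound $c(n)$.

\subsubsection*{Quadratic class with two generators}
We now prove the lower bound in Theorem \ref{thm:main}. Put $k=\lfloor n/2\rfloor$. There is nothing to prove if $k=1$, so let $k\ge2$. Let $B$ be the nil algebra of Theorem \ref{thm:kuzmin}, and let $M=Kv\oplus Bv$ be the free left $B$-module on one generator $v$. Make $A=B\oplus M$ into an associative algebra without unit by
\[
(b+\mu)(b'+\mu')=bb'+b\mu'.
\]
If $a=b+\mu$ and $j\ge1$, then $a^j=b^j+b^{j-1}\mu$. So for $a'=b'+\mu'$ we have $a^{2k}a'=0$, and
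\[
a^ja'a^{2k-j}=b^j\,b'\,b^{2k-j-1}\,a\qquad(0\le j<2k).
\]
This vanishes too, since one of $j$ and $2k-j-1$ is at least $k$. Thus $A$ is $2k$-Engel, and so $n$-Engel.

Consider the subalgebra generated by $x+v$ and $y$. It contains $(x+v)^k=x^{k-1}v$. For $\mu\in M$ we have $[\mu,x+v]=-x\mu$ and $[\mu,y]=-y\mu$. Kuzmin's word has the form $wx^{k-1}$, where $w$ has length $\binom k2$. Starting from $x^{k-1}v$ and reading $w$ from right to left, we obtain a commutator of length $\binom k2+1$ equal to $\pm wx^{k-1}v$. By Theorem \ref{thm:kuzmin} it is nonzero. Hence $c(n,d)\ge c(n,2)>\binom k2$.

\subsection{Proofs of Theorems \ref{thm:rows}, \ref{thm:second} and \ref{thm:first}}\label{sec:proofs}

\subsubsection*{The number of rows}

\begin{proof}[Proof of Theorem \ref{thm:rows}]
By \S\ref{sec:tensor}, it is enough to show that $\Phi$ kills each tensor which is alternating in a set $P\subseteq\{1,\dots,m\}$ of $N$ positions. We'll show that
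\[
\sum_{\sigma}\sgn(\sigma)\,[w_{\sigma(1)},\dots,w_{\sigma(m)}]_s=0
\]
for all odd $w_1,\dots,w_m\in R\otimes\Lambda$, where $\sigma$ runs over the permutations fixing everything outside $P$. By multilinearity we may take $w_i=r_i\otimes\xi_i$ with $\xi_i$ odd. Reordering the $\xi_i$ cancels $\sgn(\sigma)$, so by \eqref{eq:super} the sum equals
\[
\Big(\sum_\sigma[r_{\sigma(1)},\dots,r_{\sigma(m)}]\Big)\otimes\xi_1\cdots\xi_m.
\]
Let $g$ be the commutator of length $m$ with the variable $z$ in all the positions of $P$, and other distinct variables elsewhere. By Lemma \ref{lem:translate}, $g$ is an identity of $R$. The sum in parentheses is a value of its complete linearisation in $z$, and so is zero.
\end{proof}

\subsubsection*{The second row}
Write $\theta=\theta_1$ and $\eta=\theta_2$. Let $f\in\mathfrak{gl}(W)$ be the derivation of $S$ with $f(\theta)=\eta$ and $f(\theta_a)=0$ for $a\ge2$. The plan is to show that, modulo the subspace $f(S)$, every element has bounded degree in $\eta$. We need four lemmas. The first moves nearly all the letters $\theta$ and $\eta$ to the end of a word.

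Let $U\subseteq S$ be the span of the words in $\theta_1,\dots,\theta_m$ in which at most $N$ of the letters are $\theta$ or $\eta$. Let $B\subseteq S$ be the span of the words of even length in $\theta$ and $\eta$ alone.

\begin{lem}\label{lem:UB}
$S=UB$.
\end{lem}

\begin{proof}
Suppose that at least $N$ letters of a word are $\theta$ or $\eta$. Then the word factors as $a_1\cdots a_Nb$, with each $a_i$ ending in $\theta$ or $\eta$. By Lemma \ref{lem:sort} it lies in $S\theta+S\eta$. As $S$ is graded, it is a combination of words of the same length ending in $\theta$ or $\eta$.

By induction on length, $S$ is spanned by products $uw$ of words, where at most $N-1$ letters of $u$, and all the letters of $w$, are $\theta$ or $\eta$. If $w$ has odd length, transfer its first letter to $u$.
\end{proof}

The point of passing to $B$ is that it has even generators. It is the image of the free algebra $F=K\langle e_{11},e_{12},e_{21},e_{22}\rangle$ under $e_{ab}\mapsto\theta_a\theta_b$. Let $G\subseteq B$ be the image of the algebra $\Gamma\subseteq F$ of proper polynomials. The derivation $f$ lifts to $F$, by
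\[
f(e_{11})=e_{12}+e_{21},\qquad f(e_{12})=f(e_{21})=e_{22},\qquad f(e_{22})=0,
\]
and so $f(G)\subseteq G$. These formulas also show that $f$ kills the two elements
\[
p=e_{12}-e_{21},\qquad q=e_{11}e_{22}+e_{22}e_{11}-e_{12}^2-e_{21}^2.
\]
We use the same letters $p$ and $q$ for their images in $B$.

\begin{lem}\label{lem:B}
The space $B$ is the sum of the subspaces $G\,p^aq^bf^i(\theta^{2j})$, over all $a,b,i,j\ge0$.
\end{lem}

\begin{proof}
Let $\bar F$ be the commutative polynomial ring in the $e_{ab}$. Then
\[
\bar F/(p,q)=K[e_{11},e_{12},e_{22}]/(e_{11}e_{22}-e_{12}^2)\cong K[u^2,uv,v^2].
\]
Under this isomorphism $e_{11}$ becomes $u^2$ and $f$ becomes $v\,\partial_u$. Hence the elements $f^i(e_{11}^j)$ span $\bar F/(p,q)$. By induction on degree, the elements $p^aq^bf^i(e_{11}^j)$ span $\bar F$. Apply Lemma \ref{lem:proper}(b), taking $\Sigma$ to be the span of these elements in $F$.
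\end{proof}

\begin{lem}\label{lem:G}
The space $G$ is spanned by multihomogeneous elements of degree at most $4(N-1)$ in $\eta$.
\end{lem}

\begin{proof}
Each $\theta_a\theta_b$ is even. So by Lemma \ref{lem:translate}, a multihomogeneous element of $\Gamma$ with nonzero image has degree at most $N-1$ in each $e_{ab}$. The images of $e_{11},e_{12},e_{21},e_{22}$ have degrees $0,1,1,2$ in $\eta$.
\end{proof}

\begin{lem}\label{lem:pq}
If $a+2b\ge4N-2$, then $p^aq^b=0$ in $S$.
\end{lem}

\begin{proof}
For even $x\in S$, let $J_x$ be the ideal of $S$ generated by $[x,S]$. The power $J_x^N$ is spanned by products
\[
b_0[x,b_1']b_1[x,b_2']b_2\cdots[x,b_N']b_N
\]
with all $b_i$ and $b_i'$ homogeneous. These vanish by Lemma \ref{lem:translate}. It follows that $J=J_{\theta\eta}+J_{\eta\theta}$ satisfies $J^{2N-1}=0$.

In $S$ we have $p=\theta\eta-\eta\theta$, so $p\theta=-[\eta\theta,\theta]$ and $p\eta=[\theta\eta,\eta]$ both lie in $J$. So do
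\[
p^2=(p\theta)\eta-(p\eta)\theta\qquad\text{and}\qquad q=\theta(p\eta)-\eta(p\theta).
\]
Therefore $p^aq^b\in J^{\lfloor a/2\rfloor+b}$, and $\lfloor a/2\rfloor+b\ge2N-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
Put
\[
C=\sum_{a+2b\le4N-3}U\,G\,p^aq^b.
\]
By Lemmas \ref{lem:UB}, \ref{lem:B} and \ref{lem:pq}, we have $S=\sum_{i,j}C\,f^i(\theta^{2j})$. The derivation $f$ preserves $U$ and $G$ and kills $p$ and $q$, so it preserves $C$. Moreover $g\,f(h)\equiv-f(g)\,h$ modulo $f(S)$, for all $g,h\in S$. Applying this repeatedly gives
\begin{equation}\label{eq:mod-f}
S=f(S)+\sum_jC\,\theta^{2j}.
\end{equation}
The elements $p$ and $q$ have degrees $1$ and $2$ in $\eta$. So by Lemma \ref{lem:G}, the last sum is spanned by multihomogeneous elements whose degree in $\eta$ is at most
\[
N+4(N-1)+(4N-3)=9N-7.
\]
The subspace $f(S)$ is multigraded. Hence, by \eqref{eq:mod-f}, it contains every multihomogeneous element of larger degree in $\eta$.

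Now let $\lambda$ survive, and let $w$ be a highest weight vector of a copy of $V_\lambda$ in $\Lie$. Its degree in $\eta$ is $\lambda_2$. Suppose that $w\in f(S)$. Projecting equivariantly from $S$ onto this copy of $V_\lambda$, we find $w\in f(V_\lambda)$. Then $V_\lambda$ would have the weight $(\lambda_1+1,\lambda_2-1,\lambda_3,\dots)$, which is higher than $\lambda$. This is impossible, so $\lambda_2\le9N-7$.
\end{proof}

\subsubsection*{The first row}

\begin{proof}[Proof of Theorem \ref{thm:first}]
The weight $\lambda$ occurs in $\Lie$. So there is a nonzero supercommutator $[\theta_{a_1},\dots,\theta_{a_m}]_s$ in which $\lambda_1$ entries are equal to $\theta=\theta_1$, and $k$ entries are not. The entries $\theta$ form at most $k+1$ runs. Divide each run into consecutive pairs, starting from its left end. At most one entry of each run is left over, so there are at least $(\lambda_1-k-1)/2$ pairs.

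For $a$ of either parity, expanding gives
\[
[a,\theta,\theta]_s=[a,\theta^2]_s,\qquad\text{while}\qquad[\theta,\theta]_s=2\theta^2.
\]
Thus we can replace each pair by the single even entry $\theta^2$, at the cost of at most a factor of $2$. The result is the value at $z=\theta^2$ of a supercommutator $g$ having one entry $z$ for each pair.

Suppose that $\lambda_1\ge k+2N$. Then there are at least $N-\frac12$ pairs, hence at least $N$. In particular $g$ has length at least two. A supercommutator with an even element is an ordinary commutator, so $g$ is translation invariant in $z$. By Lemma \ref{lem:translate} its value is zero, a contradiction.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Relationships with earlier work}\label{sec:previous}

\subsection{Kemer's theorem}
Kemer's theorem is part of his study of nonmatrix varieties \cite{Kemer}. The idea of trading infinitely many ordinary generators for finitely many odd ones, by means of a Grassmann algebra, is also due to him; see \cite{KemerBook}. The construction in \S\ref{sec:generic} is an instance of it. We need none of his structure theory, and that is what lets us keep track of degrees.

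\subsection{Shalev, Riley and Wilson on finitely generated algebras}
Shalev \cite{Shalev} proved Lie nilpotency for finitely generated Engel algebras over fields of positive characteristic. Riley and Wilson \cite{RW} showed that, over any commutative ring, an $n$-Engel algebra with $d$ generators is upper Lie nilpotent, of class bounded in terms of $d$ and $n$ alone. Theorem \ref{thm:main} covers only characteristic zero. In that case it gives the order of growth of the Lie class for fixed $d$.

\subsection{Mishchenko and Zelmanov on Lie algebras}
Mishchenko \cite{Mishchenko} proved that Engel varieties of Lie algebras of characteristic zero with at most exponential growth are nilpotent, and Zelmanov \cite{Zelmanov} removed the growth hypothesis. Vaughan-Lee \cite{VL} has given a recent exposition. Splitting a long commutator according to Young diagrams, and controlling odd elements through the even ones, are ideas from this line of work, and Theorems \ref{thm:rows} and \ref{thm:first} follow that pattern. What we add is the polynomial bound in Lemma \ref{lem:translate}, obtained from Proposition \ref{prop:engel-sorts}, and the bound on the second row.

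For small $n$, the known results on Lie algebras are much better than our estimate. For instance, $5$-Engel Lie algebras of characteristic zero have class at most $11$ \cite{VL5}, so $c(5)\le11$.

\section{Further directions}
Several problems remain.
\begin{itemize}
\item Prove the conjecture that $c(n)=O(n^2)$. We bound the number of rows and their lengths separately, each by a multiple of $n^2$. What is missing is a direct bound on the area.
\item Decide whether the bound in Theorem \ref{thm:class} can be made linear in $N$. This would imply the conjecture.
\item Is the ideal generated by the commutators $[a,b,c]$ in an $n$-Engel algebra nil of index $O(n)$? By Theorem \ref{thm:razmyslov}, it would then be nilpotent of index $O(n^2)$.
\item Find the asymptotic behaviour of $c(n,2)/n^2$. Theorem \ref{thm:main} places its limit points between $1/8$ and $2$.
\item Find a substitute for Lemma \ref{lem:translate} in an $n$-Engel Lie algebra, with $N$ exponential in $n$.
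\end{itemize}

\appendix
\section{Routine facts about proper polynomials}\label{app:proper}

\begin{proof}[Proof of Lemma \ref{lem:proper}]
For $m\ge2$ put $I_m=\Gamma_{\ge m}F$. By the Leibniz rule, $[\Gamma_{\ge m},z_i]\subseteq\Gamma_{\ge m+1}$. Since $z_i\gamma=\gamma z_i-[\gamma,z_i]$, each $I_m$ is a two-sided ideal. The ideal $I_2$ lies in the commutator ideal of $F$ and contains all $[z_i,z_j]$, so it is the commutator ideal.

(a) For $\gamma\in\Gamma_{\ge m}$ and $h\in F$,
\[
[\gamma h,z_i]=[\gamma,z_i]\,h+\gamma\,[h,z_i]\in I_{m+1}+\Gamma_{\ge m}I_2\subseteq I_{m+1}.
\]
So, modulo the ideal $I_{m+1}$, the elements of $I_m$ commute with the generators, and hence with all of $F$. That is, $[I_m,F]\subseteq I_{m+1}$. As $[F,F]\subseteq I_2$, the claim follows by induction on $m$.

(b) The hypothesis says that $F=\Sigma+I_2=\Sigma+\Gamma_{\ge2}F$, and this holds in each degree separately. An element of degree $l$ is thus an element of $\Sigma$ plus a sum of products $\gamma h$, with $\gamma\in\Gamma$ and $\deg h<l$. By induction on $l$, each such $h$ lies in $\Gamma\Sigma$, and then so does $\gamma h$.
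\end{proof}

\end{document}
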